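# Sharp limits on persistent currents in annular atomic superfluids with arbitrary obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much circulation a ring condensate can store metastably when the number, height, shape and position of its obstacles are arbitrary. For the Gross-Pitaevskii equation in up to three dimensions, we prove that a vortex-free metastable current of winding number $w$ requires at least $2\lfloor\sqrt2\,w\rfloor$ single-particle levels below the chemical potential. An explicit necklace attains the resulting ceiling to within one circulation quantum. For symmetric currents in dense impurity arrays we obtain a lower ceiling, also sharp, so the reported linear growth of the critical circulation with impurity number must end for metastable currents. In a planar ring of area $A$ and healing length $\xi$, the best repulsive landscape sustains a winding number asymptotically between $0.0144\,A/\xi^2$ and $0.0195\,A/\xi^2$. Obstacles that leave a free lane of radius $R$ allow only a winding of order $R/\xi$, even with pinned vortices.

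## I. Introduction

A persistent current in a ring-shaped superfluid is a local minimum of the energy with a quantized winding number $w$ [1]. It can decay by phase slips once the barrier protecting it disappears. Ultracold gases allow this barrier to be tuned with optical obstacles [2].

Xhani, Del Pace, Scazza and Roati [3] simulated an annular condensate with one Gaussian obstacle. They found a critical circulation $w_c$ that decreases with the obstacle height, and identified it with the vanishing of the barrier. They left open the effect of several obstacles and of their distribution.

Later work showed that adding obstacles raises $w_c$. This was observed in necklaces of $n$ Josephson junctions [4], for which one-dimensional and oscillator-network models give a slope $dw_c/dn\simeq1/4$ [5,6]. For point-like impurities, Ref. [7] predicts a linear increase with "no intrinsic limit", from simulations and experiments with $n\le16$. Stability thresholds are also known for clean rings [8,9] and for particular lattices [10]. We know of no sharp bound on $w_c$ that holds for every landscape.

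In this work we derive such bounds by using the superfluid phase as a coordinate. The step from oscillations to level counts and areas follows Courant's nodal theorem and Pleijel's refinement of it [11]. The new ingredient is an identity that brings metastability into the count, and from which both the potential and the interaction drop out.

Section II defines the model and derives this identity. In Sect. III A we obtain the optimal general ceiling, and in Sect. III B we treat symmetric arrays. Section III C concerns the best arrangement of obstacles, and Sect. III D concerns obstacles that leave a free lane.

## II. Methods

In units where $\hbar^2/2M=1$, the stationary Gross-Pitaevskii equation (GPE) is

$$
H\psi+g|\psi|^2\psi=\mu\psi,\qquad H=-\nabla^2+V,\qquad g>0. \tag{1}
$$

We consider three geometries:

- a *thin ring* of radius $R$;
- a *planar ring* $R_{\rm in}<r<R_{\rm out}$ with hard walls;
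- the same annulus in three dimensions, with a confining potential along $z$.

The potential is real, locally bounded and bounded below. Impenetrable obstacles are allowed: the fluid then occupies a connected open subset that surrounds the central hole, and $\psi$ vanishes on its boundary. All states have finite energy.

We write $\psi=fe^{i\phi}$, $\rho=f^2$ and $N=\int\rho$. When $V\ge0$ we set $\xi=\mu^{-1/2}$.

### A. Metastable currents

Define

$$
\mathcal H[u]=\int|\nabla u|^2+(V-\mu)|u|^2 .
$$

The second variation of $E-\mu N$ at $\psi$ is

$$
Q[\chi]=\mathcal H[\chi]+g\int\rho|\chi|^2+2g\int(\operatorname{Re}\bar\psi\chi)^2 . \tag{2}
$$

We call $\psi$ *metastable* if $Q[\chi]\ge0$ whenever $\operatorname{Re}\int\bar\psi\chi=0$. Every local minimum of the energy at fixed $N$ has this property.

A *persistent current of circulation* $w\ge1$ is a solution without zeros in the fluid, whose phase changes by $2\pi wk$ along every loop that winds $k$ times around the hole. Thus $\phi$ is single-valued modulo $L=2\pi w$. Following the barrier criterion of Ref. [3], $w_c$ is the largest circulation of a metastable persistent current.

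Our bounds are expressed through $\mu$, but they also apply at fixed $N$. Take a real normalized function $u$, and choose $\alpha$ so that $\chi=e^{i\alpha}u$ satisfies the constraint. Then $Q[\chi]\ge0$ gives

$$
\mu\le\int\left(|\nabla u|^2+Vu^2\right)+3g\int\rho u^2 . \tag{3}
$$

The last term is at most $3gN\max u^2$. Hence, if one fixed patch of the ring stays free of obstacles, $\mu$ is bounded independently of their number and heights.

### B. The phase as a coordinate

Let $a,b$ be real, bounded and locally Lipschitz, with $\int\rho(|\nabla a|^2+|\nabla b|^2)<\infty$. Testing Eq. (1) with $i\psi b$ gives the continuity equation

$$
\int\rho\,\nabla\phi\cdot\nabla b=0. \tag{4}
$$

Testing it with $\psi(a^2+b^2)$ gives

$$
\mathcal H[\psi(a+ib)]+g\int\rho^2(a^2+b^2)
=\int\rho\left[|\nabla a|^2+|\nabla b|^2+2\nabla\phi\cdot(a\nabla b-b\nabla a)\right].
$$

We apply Eq. (4) to the product $ab$, and use $|\nabla(\psi a)|^2=|\nabla(fa)|^2+\rho a^2|\nabla\phi|^2$. This yields

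$$
Q[\psi(a+ib)]=\int\rho\left[|\nabla a|^2+|\nabla b+2a\nabla\phi|^2+(2g\rho-4|\nabla\phi|^2)a^2\right], \tag{5}
$$

$$
\mathcal H[fa]=\int\rho\left[|\nabla a|^2-(g\rho+|\nabla\phi|^2)a^2\right]. \tag{6}
$$

The interaction cancels in the combination $2\mathcal H+Q$.

Now let $\psi$ be a persistent current. Any $L$-periodic Lipschitz function of $\phi$ is an admissible $a$ or $b$. Every bounded periodic function with zero mean is the derivative of such a function. Equation (4) therefore implies, for every bounded periodic $G$,

$$
\int\rho|\nabla\phi|^2G(\phi)=J\int_0^LG(s)\,ds,\qquad
J=\frac TL,\qquad T=\int\rho|\nabla\phi|^2>0. \tag{7}
$$

Physically, the same current crosses every surface of constant phase.

Given a real, periodic, continuous and piecewise smooth $c(s)$ with mean $\bar c$, choose a periodic $b(s)$ with $b'=-2(c-\bar c)$. Set $\chi_c=\psi\,[c(\phi)+ib(\phi)]$. Equations (5)–(7) give

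$$
\boxed{\;2\,\mathcal H[fc(\phi)]+Q[\chi_c]=J\int_0^L\left[3c'^2-6(c-\bar c)^2-2\bar c^{\,2}\right]ds\;} \tag{8}
$$

This identity is exact in all three geometries. For a metastable current, $Q[\chi_c]\ge0$ as soon as

$$
\int\rho\,c(\phi)=0. \tag{9}
$$

## III. Results

### A. The largest metastable circulation

Let $\mathcal N$ be the number of eigenvalues of $H$ below $\mu$, counted with multiplicity.

**Result 1.** *In all three geometries and for every potential, a metastable persistent current obeys*

$$
\mathcal N\ge2\lfloor\sqrt2\,w\rfloor,\qquad\text{and hence}\qquad w<\frac{\mathcal N+2}{2\sqrt2}. \tag{10}
$$

*Conversely, for all integers $w\ge1$ and $n>2\sqrt2\,w$, there is a smooth $V\ge0$ on the thin ring that supports a metastable current of circulation $w$ with $\mathcal N\le n$.*

The largest circulation compatible with at most $n$ levels is therefore $\lfloor n/(2\sqrt2)\rfloor$ or the next integer. The optimal slope exceeds the value $1/4$ of a tunnel necklace with one level per well by a factor $\sqrt2$.

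To prove Eq. (10), let $c$ be a real trigonometric polynomial in $s/w$ of degree at most $K=\lfloor\sqrt2\,w\rfloor$. Its frequencies are strictly below $\sqrt2$, so the right side of Eq. (8) is negative unless $c=0$. These polynomials form a space of dimension $2K+1$. Condition (9) leaves a subspace of dimension at least $2K$, on which $\mathcal H[fc(\phi)]$ is negative definite. The min–max principle gives $\mathcal N\ge2K$.

For the converse we prescribe the state and read off the potential, a device familiar from exact GPE solutions [12]. Given a smooth positive $L$-periodic function $m(s)$, define the density and the arc length $x$ by

$$
\rho=(J^2m/g)^{1/3},\qquad dx=\rho\,ds/J,\qquad \phi=s .
$$

Fix $J$ so that the total length is $2\pi R$. Since $\rho\phi_x=J$, Eq. (1) holds with

$$
V=\mu-g\rho-J^2/\rho^2+f_{xx}/f,
$$

and $V\ge0$ if $\mu$ is large enough. Equations (5) and (6) now describe all perturbations and read

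$$
\frac QJ=\int\left[a'^2+(b'+2a)^2+(2m-4)a^2\right]ds,\qquad
\frac{\mathcal H[fc]}J=\int\left[c'^2-(1+m)c^2\right]ds .
$$

Put $\Delta=L/n<\pi/\sqrt2$ and $s_j=j\Delta$, and choose

$$
m(s)=1+B\sum_{j=1}^n\delta_\epsilon(s-s_j). \tag{11}
$$

Here $\delta_\epsilon\ge0$ is smooth, has unit integral and is supported in $|s|<\epsilon$. The state consists of $n$ dense beads joined by uniform links.

To check metastability, split $a$ into its piecewise linear interpolant at the points $s_j$ and a remainder. Wirtinger's inequality for the remainder gives, for any $\tau>0$,

$$
2\int a^2\le q\int a'^2+2(1+\tau^{-1})\Delta\sum_ja(s_j)^2,\qquad q=\frac{2(1+\tau)\Delta^2}{\pi^2}.
$$

Choose $\tau$ so that $q<1$, and set $B=(1+\tau^{-1})\Delta+1$. Then

$$
\int(a'^2-2a^2)+2B\sum_ja(s_j)^2\ge(1-q)\int a'^2+2\sum_ja(s_j)^2 ,
$$

and the right side controls $\|a\|_{H^1}^2$. Replacing each $a(s_j)^2$ on the left by its average against $\delta_\epsilon$ costs $O(\sqrt\epsilon)\|a\|^2_{H^1}$. For small $\epsilon$, therefore, $Q$ is positive except along the global phase rotation.

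To count the levels, suppose that $c$ vanishes at all $s_j$. Then $\sum_j\int\delta_\epsilon(s-s_j)c^2\le\epsilon\int c'^2$, so for small $\epsilon$

$$
\mathcal H[fc]\ge J\left(1-\frac{2\Delta^2}{\pi^2}-B\epsilon\right)\int c'^2\ge0 .
$$

These functions have codimension $n$. Hence $\mathcal N\le n$, which completes the proof.

At fixed $\mu$, raising or adding a repulsive obstacle cannot increase $\mathcal N$. The level count of the *empty* trap thus bounds $w_c$ for all repulsive landscapes at once. By Eq. (3), a uniform bound also holds at fixed $N$ when one patch stays free.

### B. Saturation in symmetric impurity arrays

We next consider the arrangement of Ref. [7]. An axisymmetric trap with single-particle ground energy $\varepsilon_0$ contains repulsive obstacles of finite height, invariant under rotation by $2\pi/n$ with $n\ge2$. We call a current *symmetric* if this rotation changes $\psi$ only by a constant phase.

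**Result 2.** *If $n>2R_{\rm out}\sqrt{\mu-\varepsilon_0}$, every symmetric metastable persistent current obeys*

$$
3w^2-\tfrac12\le R_{\rm out}^2(\mu-\varepsilon_0). \tag{12}
$$

Since $n$ successive rotations advance $\phi$ by $2\pi w$, each one advances it by $2\pi w/n$. Hence $\int\rho e^{i\phi/w}=0$, and both $c=\cos(s/w)$ and $c=\sin(s/w)$ satisfy Eq. (9). Adding the two inequalities $Q[\chi_c]\ge0$ gives

$$
2g\int\rho^2\ge(4-w^{-2})\,T .
$$

Equation (6) with $a=1$ reads $\mathcal H[f]=-T-g\int\rho^2$. Therefore

$$
\mathcal H[f]+\frac{\ell^2}{w^2}T\le0,\qquad \ell=\min\left\{\frac n2,\sqrt{3w^2-\tfrac12}\right\}. \tag{13}
$$

On each circle around the axis, $fe^{i\ell\phi/w}$ is a Bloch function of the angle $\theta$. Its harmonics are $\ell+nj$ with $j$ an integer, and $|\ell+nj|\ge\ell$. Parseval's identity gives

$$
\oint\left[(\partial_\theta f)^2+\frac{\ell^2}{w^2}\rho(\partial_\theta\phi)^2\right]d\theta\ge\ell^2\oint\rho\,d\theta .
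$$

The radial and vertical gradients of $f$, together with $V$, contribute at least $\varepsilon_0N$. Equation (13) thus implies $\mu\ge\varepsilon_0+\ell^2/R_{\rm out}^2$. The assumption on $n$ excludes $\ell=n/2$, and Eq. (12) follows.

Neither constant in Eq. (12) can be improved. The clean thin ring is symmetric for every $n$, with $R_{\rm out}=R$, $\varepsilon_0=0$ and $g\rho=\mu-w^2/R^2$. By Eq. (5), its uniform current is metastable exactly when $3w^2-\frac12\le\mu R^2$, the known finite-size Eckhaus threshold [8].

As an illustration, take the parameters of Ref. [7] with ideal hard walls. These are $\mu/h=860$ Hz, $\varepsilon_0/h\ge198$ Hz, $R_{\rm out}=21\,\mu$m and $\hbar^2/2M\simeq h\times420\ {\rm Hz}\,\mu{\rm m}^2$. The right side of Eq. (12) is then below $700$. At this chemical potential, symmetric metastable currents have $w\le15$ for every $n\ge53$, whatever the impurity height.

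### C. The best distribution of obstacles

We now drop all symmetry. Let $w_*$ be the largest metastable circulation at a given $\mu$ over all landscapes $V\ge0$, including impenetrable ones. Let $j_0\simeq2.4048$ be the first zero of the Bessel function $J_0$, and $\mathsf K(\nu)$ the complete elliptic integral of the first kind with parameter $\nu$.

**Result 3.** *In a planar ring of area $A$,*

$$
w_*<\frac{1}{2\sqrt2\,\pi j_0^2}\,\frac A{\xi^2}+\frac3{2\sqrt2}. \tag{14}
$$

*As $\xi\to0$ at fixed radii,*

$$
w_*\ge\left[\frac{3}{38\pi\,\mathsf K(1/3)}-o(1)\right]\frac A{\xi^2}. \tag{15}
$$

*In a thin ring, $w_*<R/(\sqrt2\,\xi)+3/(2\sqrt2)$.*

The coefficients in Eqs. (14) and (15) are $0.01946$ and $0.01449$, so their ratio is below $1.35$. In a long thin ring, no repulsive landscape improves on the clean value $R/(\sqrt3\,\xi)$ by more than about 23%.

**Upper bounds.** Divide the phase circle into $P=\lfloor2\sqrt2\,w\rfloor$ equal arcs, each longer than $\pi/\sqrt2$. Let $c_i$ be a half sine wave on arc $i$ and zero elsewhere. Then $\int(c_i'^2-2c_i^2)<0$.

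Suppose that $\mathcal H[fc_i(\phi)]\ge0$ for three indices. Some nonzero combination $c$ of these three functions satisfies both $\bar c=0$ and Eq. (9). Their supports do not overlap, so the left side of Eq. (8) is nonnegative while its right side is negative. This is a contradiction.

Consequently, at least $P-2$ of the functions $u_i=fc_i(\phi)$ satisfy $\int|\nabla u_i|^2<\mu\int u_i^2$. The Faber–Krahn inequality states that

$$
\int|\nabla u|^2\ge\frac{\pi j_0^2}{S}\int u^2
$$

for a planar function vanishing outside a set of area $S$. Each of these $u_i$ therefore occupies its own region of area greater than $\pi j_0^2\xi^2$. Since $2\sqrt2\,w<P+1$, Eq. (14) follows. In the thin ring each occupies an interval longer than $\pi\xi$, which gives the last statement.

**Lower bound.** We fold a narrow channel into the ring. Rescale so that $\mu=g=1$, which makes the ring large. For $0<\nu<1$ set

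$$
\beta^{-2}=1+\tfrac74\nu,\qquad \lambda=(1+\nu)\beta^2,\qquad k_0^2=\tfrac34\nu\beta^2=1-\lambda,\qquad d=2\mathsf K(\nu)/\beta .
$$

The box solution $F_0(t)=\sqrt{2\nu}\,\beta\operatorname{sn}(\beta t|\nu)$ satisfies $F_0''=F_0^3-\lambda F_0$ on $(0,d)$ and vanishes at both ends [13]. The Lamé operator $-\partial_t^2+3F_0^2-\lambda$ has the positive Dirichlet eigenfunction $\operatorname{sn}(\beta t|\nu)\operatorname{dn}(\beta t|\nu)$. Its lowest eigenvalue is therefore $3\nu\beta^2=4k_0^2$.

Fix $k_1<k_0$. To leave room for bends, take $F=F_0^p$ with $p>1$, so that

$$
F''/F=p(F_0^2-\lambda)+p(p-1)(F_0'/F_0)^2 .
$$

For $p$ close to 1 there is a $\delta>0$ such that, for all $0<k\le k_1$ and all $a$ of compact support in $(0,d)$,

$$
1-k^2-F^2+F''/F\ge\delta\left[1+(F'/F)^2\right], \tag{16}
$$

$$
\int F^2(a'^2+2F^2a^2)\,dt\ge(4k^2+\delta)\int F^2a^2\,dt . \tag{17}
$$

Indeed, as $p\to1$ the left side of Eq. (16) equals $k_0^2-k^2+o(1)+p(p-1)(F_0'/F_0)^2$. With $u=Fa$, the left side of Eq. (17) is $\int u'^2+(F''/F+2F^2)u^2$, and $F''/F+2F^2\ge3F_0^2-\lambda-o(1)$. Both error terms are uniform in $t$.

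For the center line of the channel, take two interleaved Archimedean spirals whose adjacent arms are a distance $d'>d$ apart. Let them fill the ring except for a margin of width $W$ at each edge, where $1\ll W\ll R_{\rm out}$. In each margin, join the two ends smoothly by half a circuit and a U-turn of radius of order $W$. Choose the senses so that the closed curve encircles the hole once. Its length is $\Lambda=(1-o(1))A/d'$. Its curvature $\kappa$ and the first two derivatives of $\kappa$ are $O(1/W)$.

Make everything outside the channel of width $d$ impenetrable. Let $x$ be the arc length along the center line, $t\in(0,d)$ the transverse coordinate, and $\eta=1-\kappa(x)(t-d/2)$ the metric factor. Define

$$
\psi=F(t)\sqrt\eta\;e^{ikx},\qquad w=\lfloor k_1\Lambda/2\pi\rfloor,\qquad k=2\pi w/\Lambda .
$$

Then $\nabla\cdot(\rho\nabla\phi)=\eta^{-1}\partial_x(kF^2)=0$. Hence $\psi$ solves Eq. (1) exactly, with

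$$
V=1-\frac{k^2}{\eta^2}-F^2\eta+\frac{F''}F+\frac{2\,\partial_t\eta}{\eta}\frac{F'}F+\frac{\nabla^2\sqrt\eta}{\sqrt\eta}.
$$

This differs from the left side of Eq. (16) by $O(1/W)(1+|F'/F|)$, so $V\ge0$ for large $W$. The energy is finite, because $V\rho=O(t^{2p-2})$ at distance $t$ from a wall.

For perturbations of compact support, Eq. (5) gives

$$
Q\ge\iint F^2\left[\eta^2(\partial_ta)^2+2\eta^3F^2a^2-4k^2a^2\right]dt\,dx .
$$

Since $\eta=1+O(1/W)$, Eq. (17) makes this nonnegative for large $W$. By density, $Q\ge0$ for all perturbations.

Finally, let $k_1\to k_0$ and $d'\to d$. The winding per unit area tends to $k_0/(2\pi d)$. For $\nu=1/3$ this equals $3/[38\pi\mathsf K(1/3)]$, which proves Eq. (15).

### D. Obstacles that leave a free lane

The spiral forces the flow along a long path. Impurities placed near one circle do not, even when their positions are irregular. For such landscapes we can also allow vortices. We use the radial average of the winding $w(r)$, as in Refs. [3,7], and set $w(r)=0$ on circles that meet a zero of $\psi$.

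**Result 4.** *Consider a planar ring with $V\ge0$. Suppose that the lane $|r-R|<10\xi$ lies in the fluid and that $V\le\mu/2$ there. Then every metastable state, with or without vortices, satisfies*

$$
\frac1{2\xi}\int_{R-\xi}^{R+\xi}|w(r)|\,dr\le C\,\frac R\xi , \tag{18}
$$

*where $C$ is a universal constant.*

We use the following consequence of the doubling and nodal-set estimates of Ref. [14], in which $B_s$ denotes concentric disks of radius $s$. If a real function $X$ solves $\nabla^2X=UX$ in $B_{10}$, with $|U|\le1$, $|X|\le1$ and $\sup_{B_4}|X|\ge1/5$, then its zero set in $B_2$ has length at most a universal constant $C_0$.

Set $\mu=g=1$. Kato's inequality gives $-\nabla^2f+(\rho-1)f\le0$, and testing it with $(f-1)_+$ shows that $\rho\le1$.

Center the disks at any point of the circle $r=R$. Insert the Dirichlet ground state of $B_4$ in Eq. (3). This gives

$$
1\le\frac{j_0^2}{16}+\frac12+3\sup_{B_4}\rho ,
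$$

so $\sup_{B_4}\rho>1/25$. For a suitable $\alpha$, the function $X=\operatorname{Re}(e^{-i\alpha}\psi)$ therefore meets the hypotheses above, with $U=V+\rho-1$.

Cut the strip $|r-R|<1$ into $\lceil2\pi R\rceil$ equal angular boxes. Each box lies in one disk $B_2$. If $X$ has $Z(r)$ zeros on the arc of radius $r$ in a box, the phase changes along that arc by at most $\pi[Z(r)+1]$. Moreover $\int Z(r)\,dr\le C_0$, because $r$ is a 1-Lipschitz function on the zero set. Summing over the boxes gives

$$
\int_{R-1}^{R+1}|w(r)|\,dr\le\tfrac12\lceil2\pi R\rceil(C_0+2),
$$

which proves Eq. (18).

The order $R/\xi$ is attained. In the construction of Sect. III C, take a circular center line and choose $\nu$ so that $d>20$. Since $k_0^2<3/11$, we have $V\le1/2$ in the lane when $p$ is close to 1 and $R$ is large.

## IV. Conclusions

We have extended the study of the critical circulation from one Gaussian obstacle [3] to arbitrary landscapes. Each quantum of vortex-free metastable circulation costs $2\sqrt2$ single-particle levels below $\mu$, and this cost is optimal. The gain from adding repulsive impurities is therefore limited at fixed $\mu$, and also at fixed $N$ if one patch stays free. The arrangement sets the scale of the limit, which is $R/\xi$ with a free lane and $A/\xi^2$ for the best landscape.

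These results concern the existence of an energy barrier. A current above the ceilings may still survive in a conservative simulation, for instance when symmetry protects it, so they do not bound the purely dynamical threshold of Ref. [7]. Nor do they give the value of $w_c$, or the decay rate, for one specified obstacle. The exact coefficient of the area law remains open, as does the question of whether the clean thin ring is exactly optimal at fixed $\mu$.

## References

1. F. Bloch, Phys. Rev. A **7**, 2187 (1973); E. J. Mueller, Phys. Rev. A **66**, 063603 (2002).
2. G. Del Pace *et al.*, Phys. Rev. X **12**, 041037 (2022).
3. K. Xhani, G. Del Pace, F. Scazza and G. Roati, *Decay of persistent currents in annular atomic superfluids*, arXiv:2306.11645.
4. L. Pezzè *et al.*, *Stabilizing persistent currents in an atomtronic Josephson junction necklace*, arXiv:2311.05523.
5. G. Nesti and L. Pezzè, *Increasing the stability of a superfluid in a rotating necklace potential*, arXiv:2601.15159.
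6. M. Ciszak *et al.*, *Cooperative stabilization of persistent currents in superfluid ring networks*, arXiv:2601.15121.
7. K. Xhani *et al.*, *Tuning the critical current in toroidal superfluids via controllable impurities*, arXiv:2511.10493.
8. J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967); L. S. Tuckerman and D. Barkley, Physica D **46**, 57 (1990).
9. R. Dubessy, T. Liennard, P. Pedri and H. Perrin, *Critical rotation of an annular superfluid Bose gas*, arXiv:1204.6183.
10. B. Wu and Q. Niu, Phys. Rev. A **64**, 061603(R) (2001); M. Machholm, C. J. Pethick and H. Smith, Phys. Rev. A **67**, 053613 (2003).
11. Å. Pleijel, Commun. Pure Appl. Math. **9**, 543 (1956).
12. J. C. Bronski, L. D. Carr, B. Deconinck, J. N. Kutz and K. Promislow, Phys. Rev. E **63**, 036612 (2001).
13. L. D. Carr, C. W. Clark and W. P. Reinhardt, Phys. Rev. A **62**, 063610 (2000).
14. N. Garofalo and F.-H. Lin, Commun. Pure Appl. Math. **40**, 347 (1987); R. Hardt and L. Simon, J. Differential Geom. **30**, 505 (1989); A. Naber and D. Valtorta, *Volume estimates on the critical sets of solutions to elliptic PDEs*, arXiv:1403.4176.
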